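\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cV{{\mathcal V}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}

\title{Random Walks by Minors on Multiway Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove polynomial bounds on the mixing time of the
Diaconis--Sturmfels walk, run without a Markov basis, on data drawn
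from any hierarchical model with a fixed number of variables.
Multidimensional adjacent minors suffice as moves once the expected
cell counts are logarithmic in the sample size, and this order of
growth is optimal. If the variables have many levels and the cell
probabilities are comparable, then the set of all multidimensional
minors suffices even for tables in which almost every cell is empty.
This includes the $2\times2\times2$ moves for the no three-way
interaction model.
\end{abstract}

\section{Introduction}

Let $Z$ be an $m_1\times\cdots\times m_d$ table of counts with $N$
cells, and fix a hierarchical log-linear model. The nonnegative integer
tables with the same margins as $Z$ form its \emph{fiber}, and an exact
test of the model compares $Z$ with a sample from the hypergeometric
distribution on this fiber. Diaconis and Sturmfels \cite{DS} obtain
such a sample from a random walk whose moves form a \emph{Markov basis},
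that is, a generating set of the toric ideal of the model; see
\cite{ADP} for a survey. Two difficulties remain. Markov bases are
arbitrarily complicated already for the no three-way interaction model
\cite{DO}, and a Markov basis does not say how long the walk must run.

The first difficulty suggests walking with a few simple moves.
Diaconis, Eisenbud and Sturmfels \cite{DES} proposed the adjacent
$2\times2$ minors, and used primary decomposition to see which tables
they connect. Ho\c{s}ten and Sullivant constructed adjacent minors for
every hierarchical model \cite{HS1}. They found the minimal primes of
the resulting ideal for two-way tables and for the format
$2\times\cdots\times2\times k$, and observed that the pattern breaks
down for $3\times3\times3$ tables \cite{HS2}. Later work assumes
positive margins \cite{KRS}, allows negative entries \cite{BuB,YB}, or
combines elements of a lattice basis at random \cite{HAT}. All of this
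concerns connectivity. Running times are understood mainly for two-way
tables, from \cite{DKM} to the recent results for arbitrary margins in
\cite{FQW,OAI}. The general method of \cite{KV} for sampling lattice
points needs a polytope containing a ball whose radius is at least of
the order of the dimension. Exact tests, however, matter most when
there are many cells and the counts are small. We know of no polynomial
time sampler in the literature for the no three-way interaction model
with $m_1,m_2,m_3$ growing and bounded expected counts.

Our aim is to show that both difficulties disappear for data drawn from
the model, which is the case that determines the level of the test. The
walk starts at the observed table, and we bound its expected distance
from the hypergeometric distribution on the whole fiber. Some averaging
is unavoidable, because minors do not connect every fiber. Running
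times are polynomial in $N$ and the sample size (compare \cite{W}). The
exponents are large, and we do not try to optimize them.

In Section 2 we prove that adjacent minors mix in polynomial time when
all expected counts are logarithmic. Section 3 contains the main
result, Theorem \ref{thm:main}. Put $m=\min m_j$. If all minors are
allowed, adjacent or not, then the walk mixes in polynomial time when
the expected counts lie between $m^{-\delta}$ and $m^{\delta}$ and
$\log N$ is at most a small power of $m$. Here $\delta>0$ depends only
on $d$. The proof rests on an isoperimetric inequality, which occupies
Section 4. In Section 5 we show that the logarithm in the first theorem
is necessary and that $\delta$ must decay exponentially with $d$.

Several of the tools are adapted from elsewhere. Lemma \ref{lem:entropy}
combines the entropy method of \cite{BDKY} with correlated sampling
\cite{KT}. Lemma \ref{lem:gauss} uses the Gaussian decompositions of
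\cite{BB,Pe}. Proposition \ref{prop:gap} is proved by the discrete
Bochner method \cite{BCDP}; for related recent work see \cite{CCCYZ,CL}.
Lemma \ref{lem:extract} builds on the extraction of a Bernoulli part
\cite{Mc}, and our use of cubes is modeled on the absorbers of design
theory \cite{K}.

\section{Adjacent Minors}

Fix $d\ge2$ and $m_1,\ldots,m_d\ge2$. The set of \emph{cells} is
$\cI=\prod_j\{0,\ldots,m_j-1\}$, and $N=|\cI|$. A \emph{table} is an
element of $\ZZ^{\cI}=\ZZ^{m_1}\otimes\cdots\otimes\ZZ^{m_d}$. We write
$e_c$ for unit vectors and $|\cdot|$ for the Euclidean norm. A
\emph{hierarchical model} is given by a nonempty simplicial complex
$\Delta$ on $\{1,\ldots,d\}$ other than the full simplex. For
$F\in\Delta$, the $F$-margin of a table is its sum over the coordinates
outside $F$. Let $A$ be the linear map that lists all these margins,
and let $L=\ker_\ZZ A$.

\begin{defn}
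Let $F\subseteq\{1,\ldots,d\}$ with $F\notin\Delta$. A \emph{minor} of
type $F$ is a table $f_1\otimes\cdots\otimes f_d$ in which $f_j$ is a
difference of two distinct unit vectors for $j\in F$ and a unit vector
for $j\notin F$. Let $\cB\subset L$ be the set of all minors. For a
cell $c$ put
$$b_c=\bigotimes_{j}(e_{c_j}-e_{c_j+1}),\qquad
F(c)=\{j: c_j<m_j-1\},$$
where $e_{m_j}$ is read as $0$. The set of \emph{adjacent minors} is
$\cA=\{\pm b_c: F(c)\notin\Delta\}$.
\end{defn}

Both sets are closed under negation, $\cA\subseteq\cB$, and
$|\cB|\le N^2$.

\begin{example}
In the no $d$-way interaction model, $\Delta$ consists of all proper
subsets and $A$ lists the line sums. Then $\cB$ is the usual set of
basic $2\times\cdots\times2$ moves, and the binomials of $\cA$ generate
the ideal $I_{\mathbf m}(2)$ of \cite{HS2}.
\end{example}

Let the entries of $Z$ be independent Poisson variables with means
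$\mu_c>0$, and put $n=\sum_c\mu_c$. Let $p$ be the law of $Z$, extended
by zero to $\ZZ^\cI$, and let $\pi_z$ be the law $p$ conditioned on the
fiber of $z$. For $\cM=\cA$ or $\cM=\cB$ we consider the following
walk. From $z$, stay put with probability $1/2$. Otherwise choose
$g\in\cM$ uniformly, and move to $z+g$ with probability
$\min\{1,p(z+g)/p(z)\}$.

We say that $\mu$ \emph{lies in the model} if $\log\mu$ is orthogonal
to $L$. In that case $\pi_z$ is the hypergeometric distribution, with
weights $1/\prod_c y_c!$, and the walk is the one in \cite{DS}; it does
not depend on $\mu$. Our results hold whether or not $\mu$ lies in the
model. If $P$ is the transition matrix, we set
$$\err_\cM(T)=\EE\,\|P^T(Z,\cdot)-\pi_Z\|_{TV}.$$
This is a nonincreasing function of $T$.

\begin{thm}\label{thm:adj}
There is an absolute constant $C$ with the following property. If
$0<\epsilon<1/2$ and $\mu_c\ge C4^d\log((N+n)/\epsilon)$ for every cell
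$c$, then $\err_\cA(T)\le\epsilon$ and $\err_\cB(T)\le\epsilon$ for all
$T\ge(n/\epsilon)^C$.
\end{thm}

We prepare the proof with four lemmas, the first three of which are
needed again later. In this section implied constants are absolute.
The basis in the first lemma is due to Ho\c{s}ten and Sullivant
\cite{HS1}.

\begin{lemma}\label{lem:basis}
The $b_c$ with $F(c)\notin\Delta$ form a basis of $L$, and the
coordinates of $z\in L$ in this basis are at most $\|z\|_1$ in absolute
value. The matrix $B$ with these columns satisfies
$|w|/N\le|Bw|\le2^d|w|$.
\end{lemma}

\begin{proof}
Summation by parts in each coordinate gives
$z=\sum_c\big(\sum_{c'\le c}z_{c'}\big)b_c$ for every real table $z$.
The coefficients with $F(c)\subseteq F$ are the partial sums of the
$F$-margin, so they all vanish exactly when this margin does. This
proves the first sentence and the lower bound. Each row and column of
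$B$ has at most $2^d$ nonzero entries, all equal to $\pm1$, and this
gives the upper bound.
\end{proof}

For $f:\ZZ^\cI\to\{0,1\}$ we define
\begin{align*}
\cV(f)&=\EE\Var\big(f(Z)\mid AZ\big),\\
\cE_\cM(f)&=\sum_{g\in\cM}\sum_z\min\{p(z),p(z+g)\}\,|f(z+g)-f(z)|.
\end{align*}
Note that $\cV(f)$ is the minimum of $\EE(f(Z)-h(AZ))^2$ over functions
$h$ with values in $[0,1]$. Hence a change in the law of $Z$ changes
$\cV(f)$ by at most the total variation distance. The next lemma allows
us to ignore rare tables, including those at which the walk is stuck.

\begin{lemma}\label{lem:entropy}
If $\cV(f)\le K\cE_\cM(f)^{1/2}+\eta$ for all $f:\ZZ^\cI\to\{0,1\}$,
then
$$\err_\cM(T)\le 9KN\big((N+n)/T\big)^{1/4}+4\eta.$$
\end{lemma}

\begin{proof}
Let $Z_0=Z,Z_1,\ldots$ be the walk, which is stationary. The
conditional entropy $\mathrm H_t=\mathrm H(Z_t\mid Z_0)$ is at most the
entropy of $p$, which is at most $N+n$. So for some $0\le t<T$ we have
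$\mathrm H_{t+1}-\mathrm H_t\le(N+n)/T$. By the Markov property, this
difference is the expected relative entropy of $P^t(Z_1,\cdot)$ with
respect to $P^{t+1}(Z_0,\cdot)$. Pinsker's inequality gives
$$\EE\,\|P^t(Z_1,\cdot)-P^{t+1}(Z_0,\cdot)\|_{TV}
\le a:=\sqrt{(N+n)/(2T)}.$$
Given $Z_0$, we have $Z_1=Z_0$ with probability at least $1/2$. Hence
the same bound holds with $Z_0$ in place of $Z_1$ and $2a$ in place of
$a$. For $\rho(z,z')=\|P^t(z,\cdot)-P^t(z',\cdot)\|_{TV}$ we obtain
$\EE\rho(Z_0,Z_1)\le3a$.

For each fiber, draw independent uniform pairs $(y_i,u_i)$, with $y_i$
in the fiber and $u_i\in[0,1]$. For $z$ in this fiber let $Y_z$ be the
first $y_i$ with $u_i\le P^t(z,y_i)$. Then $Y_z$ has law $P^t(z,\cdot)$.
Two tables $z,z'$ of the fiber select the same index with probability
$(1-\rho)/(1+\rho)$, where $\rho=\rho(z,z')$. Thus
$\rho\le\PP(Y_z\ne Y_{z'})\le2\rho$. Attach independent fair bits to
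all tables, and let $f(z)$ be the bit of $Y_z$ for $z\ge0$ and zero
otherwise. Then $\rho/2\le\PP(f(z)\ne f(z'))\le\rho$.

Let $Z'$ be drawn from $\pi_Z$. Averaging over $f$, and using convexity
and $\pi_ZP^t=\pi_Z$, we find
$$\EE\cV(f)\ge\tfrac14\EE\rho(Z,Z')\ge\tfrac14\err_\cM(t),\qquad
\EE\cE_\cM(f)\le2|\cM|\,\EE\rho(Z_0,Z_1)\le6N^2a.$$
The hypothesis and Jensen's inequality now give the result.
\end{proof}

Let $\phi_\sigma$ be the centered Gaussian density with covariance
$\sigma^2I$, in any dimension. A function $h\ge0$ with positive
integral is \emph{$R$-log-concave} if $h(x)e^{|x|^2/2R}$ is
log-concave. We use two facts from \cite{BL}. The convolution of an
$R_1$-log-concave function with an $R_2$-log-concave function is
$(R_1+R_2)$-log-concave. Under an $R$-log-concave probability density,
smooth functions satisfy $\Var g\le R\,\EE|\nabla g|^2$.

\begin{lemma}\label{lem:gauss}
Let $B$ be an integer $k\times r$ matrix with columns $b_1,\ldots,b_r$
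such that $|w|/\kappa\le|Bw|\le\gamma|w|$. Let $\nu=h*\phi_\sigma$ on
$\RR^k$, where $h$ is $R$-log-concave and
$\sigma^2\ge2\gamma^2\log(3r)$. Let $u\in\ZZ^k$, and let $\pi$ be the
distribution on $u+B\ZZ^r$ proportional to $\nu$. Then
\begin{enumerate}
\item $\sum_{w\in\ZZ^r}\nu(u+Bw)$ is within a factor $2$ of
$\int_{\RR^r}\nu(u+By)\,dy$, and
\item every bounded function $f$ satisfies
$$\Var_\pi f\le O\big(\kappa^2(R+\sigma^2)\big)\sum_{i,z}
\min\{\pi(z),\pi(z+b_i)\}\,(f(z+b_i)-f(z))^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s^2=\log(3r)\ge1$, and let $\chi$ be the centered Gaussian density
with the positive definite covariance $\sigma^2I-s^2BB^{\top}$. Then
$$\nu(u+Bw)=(H*\phi_s)(w),\quad\mbox{where }H(y)=(h*\chi)(u+By).$$
The function $H$ is $R'$-log-concave for
$R'=\kappa^2(R+\sigma^2)\ge s^2$. Poisson summation gives
$|\sum_{j\in\ZZ}\phi_s(j-t)-1|\le3e^{-2\pi^2s^2}$ for real $t$, so
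$\Theta(y)=\sum_{w\in\ZZ^r}\phi_s(w-y)$ lies in $[1/2,2]$. The sum in
the first statement is $\int H\Theta$ and the integral is $\int H$,
which proves that statement.

Now let $(y,w)\in\RR^r\times\ZZ^r$ have density proportional to
$H(y)\phi_s(w-y)$. Then $u+Bw$ has law $\pi$, and we regard $f$ as a
function of $w$. Given $y$, the $w_i$ are independent, with laws
$q(j)\propto\phi_s(j-y_i)$ and variances $O(s^2)$. Deleting the edge
$\{j,j+1\}$ from $\ZZ$ leaves, on the side away from the mode, a mass of
at most $O(s)\min\{q(j),q(j+1)\}$. Cheeger's inequality \cite{LS}
therefore gives
$$\Var_q g\le O(s^2)\sum_j\min\{q(j),q(j+1)\}\,(g(j+1)-g(j))^2.$$
We tensorize this inequality and average over $y$. Since the minimum is
a concave function, $\EE\Var(f\mid y)$ is at most $O(s^2)$ times the
sum in the second statement.

Let $g(y)=\EE(f\mid y)$. Then
$\partial_ig=s^{-2}\mathrm{Cov}(f,w_i\mid y)$, so Bessel's inequality
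gives $|\nabla g|^2\le O(s^{-2})\Var(f\mid y)$. The density of $y$ is
proportional to $H\Theta$, and hence
$$\Var g\le4R'\,\EE|\nabla g|^2\le O(R'/s^2)\,\EE\Var(f\mid y).$$
The identity $\Var f=\EE\Var(f\mid y)+\Var g$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:deconv}
For large $\mu$ and $\sigma^2=\mu/10$ there is a $2\mu$-log-concave
function $h$ on $\RR$ such that the restriction of $h*\phi_\sigma$ to
$\ZZ$ is at $\ell_1$-distance $e^{-\Omega(\mu)}$ from the Poisson law
with mean $\mu$.
\end{lemma}

\begin{proof}
Put $\psi(w)=\mu(e^w-1-w^2/20)$, and define a real function by
$$H(x)=\frac1{2\pi i}\int_{-i\pi}^{i\pi}e^{\psi(w)-xw}\,dw.$$
Convolution with $\phi_\sigma$ multiplies the integrand by
$e^{\mu w^2/20}$. By Fourier inversion, $H*\phi_\sigma$ agrees with the
Poisson law on $\ZZ$. For $|a|\le1/10$ and $|\theta|\le\pi$ we have
$0.8\mu\le\psi''(a)\le1.01\mu$ and
\begin{equation}\label{eq:decay}
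\mathrm{Re}\,\psi(a+i\theta)-\psi(a)
=\mu\big(e^a(\cos\theta-1)+\theta^2/20\big)\le-\mu\theta^2/10.
\end{equation}
In particular $|H|\le1$. Given $x$, let $a$ minimize $\psi(t)-xt$ on
$[-1/10,1/10]$, and move the contour to $\mathrm{Re}\,w=a$. Between $0$
and $a$ we have $\psi(t)-xt\le0$. So by (\ref{eq:decay}) the two
horizontal segments contribute $O(e^{-0.9\mu})$.

Let $I=[\psi'(-1/10),\psi'(1/10)]\subset[0.9\mu,1.1\mu]$. If $x\notin I$
then $\psi(a)-xa\le-\mu/250$, so $|H(x)|\le e^{-\Omega(\mu)}$. If
$x\in I$ then $\psi'(a)=x$ and $\psi(a)-xa\ge-\mu/100$. For $j=0,1,2$
put $H_j=(d/dx+a)^jH$, with $a$ held fixed. Up to $O(e^{-0.9\mu})$,
$$H_j(x)=\frac{e^{\psi(a)-xa}}{2\pi}\int_{-\pi}^{\pi}(-i\theta)^j
e^{\psi(a+i\theta)-\psi(a)-i\theta\psi'(a)}\,d\theta.$$
Substitute $\theta=t/\sqrt v$, where $v=\psi''(a)$. The exponent becomes
$-t^2/2+O(|t|^3/\sqrt\mu)$, and its real part is at most $-t^2/11$. By
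dominated convergence the integral is
$\sqrt{2\pi}\,v^{-(j+1)/2}(k_j+o(1))$, uniformly on $I$, where
$(k_0,k_1,k_2)=(1,0,-1)$. Therefore $H>0$ on $I$, and there
$$(\log H)''=H_2/H_0-(H_1/H_0)^2=-(1+o(1))/v\le-1/(2\mu).$$
Let $h=H$ on $I$ and $h=0$ elsewhere. At each integer, $h*\phi_\sigma$
differs from the Poisson law by $e^{-\Omega(\mu)}$. Both have mass
$e^{-\Omega(\mu)}$ outside $[0,2\mu]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adj}]
The hypothesis gives $N\le n$. Let $\mu_*=\min\mu_c$ and
$\sigma^2=\mu_*/10$. Apply Lemma \ref{lem:deconv} in every cell, and
absorb the excess Gaussian variance $(\mu_c-\mu_*)/10$ into $h$. Taking
the product and normalizing, we obtain a distribution
$\nu=h*\phi_\sigma$ on $\ZZ^\cI$ such that $h$ is $3n$-log-concave and
$\eta:=\|\nu-p\|_1\le Ne^{-\Omega(\mu_*)}$.

By Lemma \ref{lem:basis}, Lemma \ref{lem:gauss} applies to every coset
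of $L$, with $\gamma=2^d$ and $\kappa=N$. Averaging over the cosets
gives $\cV(f)\le K\cE_\cA(f)$ with $K=O(N^2n)$, when both sides are
computed with $\nu$. Returning to $p$ changes $\cV$ by at most $\eta$
and $\cE_\cA$ by at most $4N\eta$. Since $\cV\le1$ and
$\cE_\cA\le\cE_\cM$, we get
$$\cV(f)\le\big(K\cE_\cM(f)\big)^{1/2}+(4KN+1)\eta.$$
The last term is at most $\epsilon/8$ when $C$ is large, and Lemma
\ref{lem:entropy} finishes the proof.
\end{proof}

\section{Sparse Tables}

We now turn to tables whose expected counts may tend to zero. Let
$m=\min m_j$. In this section and the next, implied constants depend
only on $d$. Apart from Theorem \ref{thm:main} and its corollary, all
statements in these two sections assume that $\lambda$ is an integer
with
\begin{equation}\label{eq:standing}
\lambda^{-1}\le\mu_c\le\lambda\ \mbox{ for all }c,\qquad
\log N\le\lambda,\qquad C_0\le\lambda\le m^{1/C_0}.
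\end{equation}
Here $C_0$ is a sufficiently large constant depending on $d$, which is
chosen last. Thus each quantity of size $\lambda^{O(1)}$ that we meet
is much smaller than $m$.

\subsection*{Short moves}

For cells $c$ and $o$ we define the \emph{cube}
$\Box(c,o)=\bigotimes_j(e_{c_j}-e_{o_j})$. It is zero if $c$ and $o$
agree in some coordinate. Otherwise it belongs to $\cB$ and has entry
$1$ at $c$.

\begin{defn}
A vector $g\in L$ is \emph{short} if $\|g\|_1\le8^d$. The
\emph{boundary} $\partial f$ of $f:\ZZ^\cI\to\{0,1\}$ consists of the
tables with a negative entry, together with the tables $z$ for which
some short $g$ satisfies $z+g\ge0$ and $f(z+g)\ne f(z)$.
\end{defn}

If $z-z'$ is short and $f(z)\ne f(z')$, then $z$ or $z'$ lies in
$\partial f$.

\begin{lemma}\label{lem:short}
We have $p(\partial f)\le N^{O(1)}\big(\cE_\cB(f)+e^{-\lambda^2}\big)$.
\end{lemma}

\begin{proof}
There are $N^{O(1)}$ short vectors, so we may treat one vector $g$ at a
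time. It is supported on a subtable $Q=\prod Q_j$ with $|Q_j|=8^d$. By
Lemma \ref{lem:basis} applied to $Q$, it is a sum of at most $D=O(1)$
minors supported on $Q$.

A \emph{pump} is a family of cubes $\Box(c,o)$, with $D$ cubes for each
$c\in Q$, such that for every $j$ the levels $o_j$ are distinct and lie
outside $Q_j$. Each cube meets $Q$ only in $c$, and outside $Q$ the
cubes are disjoint. Using different levels for different pumps, we can
find $\Omega(m)$ pumps that are pairwise disjoint outside $Q$. Call a
pump \emph{available} for $z$ if $z\ge1$ on all of its cells outside
$Q$. The pumps are available for $Z$ independently, each with
probability at least $\lambda^{-O(1)}$. So, with probability at least
$1-2e^{-\lambda^2}$, some pump is available and no entry of $Z$ exceeds
$N$.

Suppose that $z\ge0$ has these two properties, that $z+g\ge0$, and that
$f(z+g)\ne f(z)$. Starting from $z$, add the cubes of an available
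pump, then the minors that sum to $g$, and then subtract the cubes.
This is a path of $O(1)$ moves from $\cB$ through nonnegative tables,
and $f$ changes along one of its steps $(y,y')$. Changing an entry by
one changes $p$ by a factor of at most $N^{O(1)}$ in this range, so
$p(z)\le N^{O(1)}\min\{p(y),p(y')\}$. Each pair $(y,y')$ arises from at
most $N^{O(1)}$ tables $z$. Summing over $z$ proves the lemma.
\end{proof}

\subsection*{The Main Theorem}

\begin{thm}\label{thm:main}
For every $d\ge2$ there are constants $\delta>0$ and $C$ such that the
following holds for all hierarchical models on $d$ variables. Suppose
that $m\ge C$, that $0<\epsilon<1/2$, that $\log(N/\epsilon)\le m^\delta$,
and that
$$m^{-\delta}\le\mu_c\le m^{\delta}\quad\mbox{for every cell }c.$$
Then $\err_\cB(T)\le\epsilon$ for all $T\ge(N/\epsilon)^C$.
\end{thm}

\begin{proof}
Take $\delta=1/(2C_0)$ and $\lambda=\lceil m^\delta\rceil$. Then
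(\ref{eq:standing}) holds for large $m$, and $n\le N^2$. Theorem
\ref{thm:iso} in the next section states that
$\cV(f)\le N^{O(1)}(p(\partial f)+e^{-\lambda^2})^{1/2}$. Together with
Lemma \ref{lem:short} this gives
$\cV(f)\le N^{O(1)}(\cE_\cB(f)^{1/2}+e^{-\lambda^2/2})$. By Lemma
\ref{lem:entropy},
$$\err_\cB(T)\le N^{O(1)}T^{-1/4}+N^{O(1)}e^{-\lambda^2/2}.$$
Since $N/\epsilon\le e^\lambda$, both terms are at most $\epsilon/2$
when $C$ is large.
\end{proof}

For multinomial sampling, the two theorems together cover every sample
size from $Nm^{-\delta/2}$ upwards. At the lower end there are far
fewer observations than cells.

\begin{cor}
Fix $d$ and $a\ge1$. There is a constant $C$ with the following
property. Suppose that $m\ge C$ and $N\le m^a$. Let $Z$ be a
multinomial sample of size $n\ge Nm^{-\delta/2}$ from a distribution in
the model whose cell probabilities are within a factor $a$ of each
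other. After $n^C$ steps, the walk with moves $\cB$ started at $Z$ is at
expected total variation distance at most $1/n$ from the hypergeometric
distribution on the fiber of $Z$.
\end{cor}

\begin{proof}
Let $\mu=\EE Z$. The multinomial law is the Poisson law conditioned on
an event of probability at least $1/(e\sqrt n)$. So it is enough to
treat the Poisson law with $\epsilon=n^{-2}$. If
$\max\mu_c\le m^\delta$, then Theorem \ref{thm:main} applies, and
$N\le n^2$. Otherwise $\mu_*=\min\mu_c\ge m^\delta/a$. In this case
$N+n$ is bounded by a fixed power of $\mu_*$, and Theorem \ref{thm:adj}
applies.
\end{proof}

In particular, the exact $p$-value of any test statistic is estimated
with mean error at most $1/n+k^{-1/2}$ by $k$ independent runs of this
length.

\section{An isoperimetric inequality}

It remains to bound $\cV(f)$ in terms of $p(\partial f)$. A single cell
no longer has a Gaussian component, so the argument of Section 2 does
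not apply. However, many different groups of cells can have the same
effect on the margins as one given cell. We use them to write $Z$, up
to a negligible error, as a function of independent variables
$X_\alpha$ and an independent discrete Gaussian vector $W$. After $W$
is summed out, the exact constraint on the margins becomes a quadratic
penalty on $X$.

Three statements then give the inequality. First, if $f$ has a small
boundary, it is nearly a function of $X$ and the margins. Second, this
function hardly depends on any one $X_\alpha$. Third, the penalized law
of $X$ has a spectral gap. We begin with the general fact behind the
third statement.

\subsection*{A spectral gap}

We write $x_{-\alpha}$ for the vector $x$ without its coordinate
$x_\alpha$.

\begin{prop}\label{prop:gap}
There is an absolute constant $\epsilon_0>0$ with the following
property. For $\alpha$ in a finite index set, let $q_\alpha$ be a
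positive distribution on a finite set, and let $y_\alpha$ map this set
into a fixed Euclidean space. Put
$J_{\alpha\beta}=\max_{x,x'}|\<y_\alpha(x),y_\beta(x')\>|$, and suppose
that $\sum_\beta J_{\alpha\beta}^2\le\epsilon_0$ for every $\alpha$,
the term $\beta=\alpha$ included. Then for every vector $\tau$, under
the distribution proportional to
\begin{equation}\label{eq:soft}
\exp\Big(-\tfrac12\big|\tau-\sum_\alpha y_\alpha(x_\alpha)\big|^2\Big)
\prod_\alpha q_\alpha(x_\alpha),
\end{equation}
every real function $f$ satisfies
$\Var f\le2\sum_\alpha\EE\Var(f\mid x_{-\alpha})$.
\end{prop}

\begin{proof}
In this proof the implied constants are absolute, and $\|\cdot\|$ is
the $L^2$-norm. Let $Q_\alpha f=f-\EE(f\mid x_{-\alpha})$, and define
the vector $\zeta_\alpha=\EE(y_\alpha\,Q_\alpha f\mid x_{-\alpha})$. We
claim that for $\alpha\ne\beta$ and $J=J_{\alpha\beta}$,
\begin{equation}\label{eq:pair}
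\EE[Q_\alpha f\,Q_\beta f]\ge\EE\<\zeta_\alpha,\zeta_\beta\>
-O(J^2)\big(\|Q_\alpha f\|^2+\|Q_\beta f\|^2\big).
\end{equation}

To prove this we condition on all other coordinates, and write
$x,x',y,y'$ for $x_\alpha,x_\beta,y_\alpha,y_\beta$. The law of
$(x,x')$ is a product distribution reweighted by $e^{-\<y,y'\>}$. Let
$\rho,\rho'$ be its marginals, and let $1+k$ be its density with
respect to $\rho\otimes\rho'$. Then
$\log(1+k)=-\<y,y'\>+s(x)+s'(x')$ with $s,s'=O(J)$. Hence $k=O(J)$ and
\begin{equation}\label{eq:k}
k=-\<y,y'\>+s+s'+O(J^2).
\end{equation}
Write $f=\EE f+a(x)+a'(x')+D$, where $a$ and $a'$ have mean zero and
$D$ is orthogonal to all functions of one variable. Put
$\bar a=\EE(a\mid x')=\int ak\,d\rho$ and $\bar a'=\EE(a'\mid x)$. Then
$|\bar a|\le O(J)\|a\|$ and $|\bar a'|\le O(J)\|a'\|$, and
$$Q_\alpha f=a-\bar a+D,\qquad Q_\beta f=a'-\bar a'+D.$$
For small $\epsilon_0$ it follows that $\|a\|\le2\|Q_\alpha f\|$ and
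$\|a'\|\le2\|Q_\beta f\|$. Let
$\Sigma=\<\int ay\,d\rho,\int a'y'\,d\rho'\>$. By (\ref{eq:k}),
\begin{align*}
\EE[Q_\alpha f\,Q_\beta f]&=\|D\|^2-\EE[aa']+\EE[\bar a\bar a']\\
&=\|D\|^2+\Sigma+O(J^2)\|a\|\|a'\|.
\end{align*}

On the other hand, $\zeta_\alpha=\int(a+r)y\,d\rho$ with
$r=(1+k)Q_\alpha f-a$. The function $R(x')=\int|r|\,d\rho$ has norm
$O(\|D\|+J\|a\|)$. Define $R'(x)$ in the same way from $\zeta_\beta$.
Since $|\<y,y'\>|\le J$ everywhere,
\begin{align*}
\big|\EE\<\zeta_\alpha,\zeta_\beta\>-\Sigma\big|
&\le J\big(\|R\|\|a'\|+\|a\|\|R'\|+\|R\|\|R'\|\big)\\
&\le\|D\|^2+O(J^2)\big(\|a\|^2+\|a'\|^2\big).
\end{align*}
The last step uses the inequality of arithmetic and geometric means and
the smallness of $J$. This proves (\ref{eq:pair}).

Now $|\sum_\alpha\zeta_\alpha|^2\ge0$, so
$$\sum_{\alpha\ne\beta}\EE\<\zeta_\alpha,\zeta_\beta\>
\ge-\sum_\alpha\EE|\zeta_\alpha|^2
\ge-\sum_\alpha J_{\alpha\alpha}\|Q_\alpha f\|^2.$$
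Let $Q=\sum_\alpha Q_\alpha$. Summing (\ref{eq:pair}) gives
$$\|Qf\|^2\ge\big(1-\sqrt{\epsilon_0}-O(\epsilon_0)\big)
\sum_\alpha\|Q_\alpha f\|^2\ge\tfrac12\,\EE[f\,Qf].$$
The operator $Q$ is positive semidefinite, and its kernel consists of
the constants. We have shown that its nonzero eigenvalues are at least
$1/2$, which is the assertion.
\end{proof}

\subsection*{Extracting Gaussian noise}

\begin{defn}
A \emph{substitute} for a cell $v$ is a table $e_v-\Box(v,o)$, where
$o$ differs from $v$ in every coordinate. A \emph{track} at $v$ is a
map $x:\ZZ\to\ZZ^\cI$ such that every increment $x(w+1)-x(w)$ is a
substitute for $v$.
\end{defn}

A substitute has $2^d-1$ nonzero entries, all equal to $\pm1$, and it
has the same margins as $e_v$. So a track satisfies
$Ax(w)=Ax(0)+wAe_v$. Put $\mu_0=1/(d6^d\lambda)$, and let $\nu$ be the
distribution on $\ZZ$ proportional to $e^{-w^2/2\lambda^2}$. We use the
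same letter for its powers.

\begin{lemma}\label{lem:extract}
There is an integer $G$, with $\lambda^6\le G\le\lambda^{O(1)}$, that
has the following property. Let $g_1,\ldots,g_G$ be substitutes for
$v$, and let $U$ be the union of their supports. Let $Y=\sum Y_i$,
where the $Y_i$ are independent Poisson tables with mean $\mu_0$ on the
support of $g_i$ and mean zero elsewhere. Then $Y$ can be coupled with
an independent pair $X,W$ such that
\begin{enumerate}
\item $W$ has law $\nu$, and $X$ is a random track at $v$ with finitely
many possible values,
\item $X(0)$ is supported on $U$ and $\|X(0)\|_1\le2G$, and
\item with probability at least $1-e^{-\lambda^2}$ we have $Y=X(W)$ and
$\|Y\|_1\le G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_i^+$ and $g_i^-$ be the positive and negative parts of $g_i$,
and let $\theta=\mu_0^{2^d}$. The table $Y_i$ takes each of the values
$g_i^\pm$ with probability at least $\theta/2$. We may therefore
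generate it as follows. With probability $\theta$ the index $i$ is
\emph{active}, and $Y_i=g_i^-+\varepsilon_ig_i$ for a fair bit
$\varepsilon_i$. Otherwise $Y_i$ is drawn from the remaining part of
its law.

Let $G=\lambda^6\lceil4\lambda^6/\theta\rceil$, and divide the indices
into $\lambda^6$ groups of equal size. A group has at least
$2\lambda^6$ active indices with probability at least $1/2$. When this
happens, we generate the bits of its first $2\lambda^6$ active indices
by ordering these indices at random and setting the first $H$ bits to
one. Here $H$ is binomial with parameters $2\lambda^6$ and $1/2$.

There is an absolute constant $\epsilon_1>0$ such that
$\PP(H=\lambda^6+w)\ge\epsilon_1\lambda^{-3}$ for $|w|\le\lambda^3$.
Let $\nu^*$ be $\nu$ conditioned on this range. We may generate $H$ by
declaring the group \emph{successful} with probability
$\epsilon_1\lambda^{-3}$ and then drawing $H-\lambda^6$ from $\nu^*$.
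Otherwise $H$ is drawn from the remaining part of its law.

Choose $W\sim\nu$ and $W^*\sim\nu^*$ independently of all other
choices, so that $W=W^*$ whenever $|W|\le\lambda^3$. Use $W^*$ in the
first successful group. For $|w|\le\lambda^3$, let $X(w)$ be the value
that $Y$ would take if $W^*$ were $w$. Extend $X$ to $\ZZ$ with
increments $g_1$. If no group is successful, or if $\|X(0)\|_1>2G$, use
the track $w\mapsto wg_1$ instead. Then $X$ is independent of $W$, and
the first two statements hold.

No group is successful with probability $e^{-\Omega(\lambda^3)}$, and
$W\ne W^*$ with probability $e^{-\Omega(\lambda^4)}$. Also $\|Y\|_1$ is
Poisson with mean at most $G/10$, so it exceeds $G$ with probability at
most $e^{-G}$. Outside these events the original track satisfies
$\|X(0)\|_1\le G+2^d\lambda^3\le2G$, and hence $Y=X(W)$.
\end{proof}

There is not enough room to give every cell its own substitutes. We
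therefore select a sparse set of cells that still controls the margins.
Put
$$M=2^{d+1}G,\qquad K=2M^2+1.$$

\begin{lemma}\label{lem:blocks}
There are a set $S\subseteq\cI$ and a linear map
$\Psi:\ZZ^\cI\to\ZZ^S$ such that
\begin{enumerate}
\item $A\Psi=A$, $\|\Psi e_c\|_1\le2^d$ for all $c$, and the operator
norm of $\Psi$ is $\lambda^{O(1)}$,
\item $L\cap\ZZ^S$ has a basis of vectors of $\ell_1$-norm at most
$4^d$, each cell lies in the support of at most $4^d$ of them, and the
coordinates of any $z$ in this basis are at most $\|z\|_1$ in absolute
value, and
\item one can choose $KG$ substitutes for each $v\in S$ so that each
cell lies in the support of at most $d6^d$ of the chosen substitutes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=2^{d+1}KG$. Cut the levels of each variable into consecutive
intervals of length $\ell$, except that the last interval has length in
$[\ell,2\ell)$. A \emph{block} is a product $Q=\prod Q_j$ of such
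intervals. If $Q_j$ starts at $\ell q_j$, the \emph{apex} of $Q$ is the
cell $o$ with
$$o_j=\ell q_j+\Big(\sum_{i=1}^d2^iq_i\bmod\ell\Big).$$
Let $S$ be the set of cells that agree with the apex of their block in
at least one coordinate. For $c\in Q$ put $\Psi e_c=e_c-\Box(c,o)$.
This is a projection onto $\ZZ^S$ with $A\Psi=A$. It acts within each
block and its columns have $\ell_1$-norm at most $2^d$, so the first
statement holds.

On the tables supported on $Q$ we have
\begin{equation}\label{eq:psi}
I-\Psi=\bigotimes_j\big(I-e_{o_j}\mathbf 1^{\top}\big).
\end{equation}
So $\ker\Psi$ consists of the tables whose restriction to each block
has zero line sums. By Lemma \ref{lem:basis}, applied to each block, it
has as a basis the $b_c$ for which $c$ and $c+\mathbf 1$ lie in the same
block. These belong to the adjacent basis of $L$. The images of the
other adjacent basis vectors therefore form a basis of
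$\Psi L=L\cap\ZZ^S$, and they have $\ell_1$-norm at most $4^d$. The
bound on coordinates follows from Lemma \ref{lem:basis}, because
$z=\Psi z$.

Suppose that a cell $x\in Q$ lies in the support of $\Psi b_c$. By
(\ref{eq:psi}), for each $j$ either $x_j\in\{c_j,c_j+1\}$, or exactly
one of $c_j$ and $c_j+1$ lies in $Q_j$. This leaves at most four
choices for each $c_j$ and proves the second statement.

For $v\in S$, let $s_j=1$ if $v_j<m_j/2$ and $s_j=-1$ otherwise. We
choose the substitutes $e_v-\Box(v,v+t\ell s)$ for $1\le t\le KG$. They
fit in the table since $KG\ell<m/2$. If $x$ lies in the support of one
of them, then $v=x-t\ell\eta$ for a nonzero $\eta\in\{0,\pm1\}^d$. The
block of $v$ has $q_j=\lfloor x_j/\ell\rfloor-t\eta_j-\zeta_j$ for some
$\zeta\in\{0,1\}^d$. Since $v\in S$, there is an index $i$ with
$$t\sum_j2^j\eta_j\equiv
\sum_j2^j\big(\lfloor x_j/\ell\rfloor-\zeta_j\big)-x_i\pmod\ell.$$
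We have $0<|\sum_j2^j\eta_j|<2^{d+1}$. So for fixed $x$ the triple
$(i,\eta,\zeta)$ determines $t$, and then $v$. There are at most $d6^d$
triples.
\end{proof}

We can now decompose $Z$. Divide the substitutes chosen for each
$v\in S$ into $K$ \emph{packs} of size $G$, indexed by $\alpha=(v,i)$
with $1\le i\le K$. For each pack, independently, Lemma
\ref{lem:extract} provides a Poisson table $Z_\alpha$, a track
$X_\alpha$, a variable $W_\alpha$, and a set $U_\alpha$. Together the
packs use a mean of at most $1/\lambda\le\mu_c$ in the cell $c$. We
divide the remaining mean equally among $\lambda$ independent Poisson
tables $Z_\alpha$ supported on $U_\alpha=\{c\}$, which we call
\emph{spares}. For a spare we put $W_\alpha=0$, and we let $X_\alpha$ be
the constant map whose value is $Z_\alpha$ with its entry truncated at
$G$.

Packs and spares are called \emph{pieces}. There are at most $N^3$
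pieces, and each has mean at most one in every cell. We may take
$Z=\sum_\alpha Z_\alpha$. Let $W$ be the vector of the $W_\alpha$ for
all packs, and put
$$\Phi(x,w)=\sum_\alpha x_\alpha(w_\alpha),\qquad
\widetilde Z=\Phi(X,W),\qquad\tau=A\widetilde Z.$$
Then $\PP(Z\ne\widetilde Z)\le N^3e^{-\lambda^2}$, and
\begin{equation}\label{eq:margins}
A\Phi(x,w)=\sum_\alpha Ax_\alpha(0)+Vw,
\quad\mbox{where }Vw=\sum_{v,i}w_{v,i}\,Ae_v.
\end{equation}

Since $A\Psi=A$, the map $V$ sends the integer vectors onto $A\ZZ^\cI$.
Let $\Lambda=\ker_\ZZ V$. A basis of $\Lambda$ consists of the vectors
$e_{v,i+1}-e_{v,i}$, together with the basis of Lemma \ref{lem:blocks}
placed on the coordinates $(v,1)$. The columns of this basis matrix
have $\ell_1$-norm at most $4^d$, and its rows have $\ell_1$-norm
$O(1)$. The coordinates of $w\in\Lambda$ are at most $\|w\|_1$ in
absolute value, and there are at most $N^2$ packs. Hence Lemma
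\ref{lem:gauss} applies to $\nu$ and $\Lambda$, with $\gamma=O(1)$,
$\kappa=N^2$, $h=\phi_\sigma$, and $R=\sigma^2=\lambda^2/2$.

\begin{lemma}\label{lem:posterior}
Every bounded function $g(X,\tau)$ satisfies
$$\EE\Var(g\mid\tau)\le32\sum_\alpha\EE\Var(g\mid X_{-\alpha},\tau).$$
\end{lemma}

\begin{proof}
Give the real image of $A$ the Euclidean norm
$|y|_*=\lambda^{-1}\min\{|w|:Vw=y\}$. For $y\in A\ZZ^\cI$, the first
part of Lemma \ref{lem:gauss} shows that $\PP(VW=y)$ is within a factor
$2$ of a fixed multiple of $e^{-|y|_*^2/2}$. By (\ref{eq:margins}), the
law of $X$ given $\tau$ is then within a factor $4$ of the distribution
(\ref{eq:soft}), where $q_\alpha$ is the law of $X_\alpha$ and
$y_\alpha(x)=Ax(0)$. Variances and expected conditional variances are
minima of mean squares, so they too change by at most a factor $4$. It
remains to verify the hypothesis of Proposition \ref{prop:gap}.

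Let $\Pi$ be the orthogonal projection onto $L^\perp$. The real span of
$L$ contains all tables with zero line sums. The projection onto those
tables has diagonal entries $\prod_j(1-1/m_j)$, and so
$\Pi_{cc}\le d/m$. From $Az=A\Psi\Pi z$ we get
$|Az|_*\le\lambda^{O(1)}|\Pi z|$. Thus the Gram matrix
$\Gamma_{cc'}=\<Ae_c,Ae_{c'}\>_*$ satisfies
$0\preceq\Gamma\preceq\lambda^{O(1)}\Pi$, and
$$\sum_{c'}\Gamma_{cc'}^2\le\|\Gamma\|\,\Gamma_{cc}\le\lambda^{O(1)}/m.$$
By Lemma \ref{lem:extract},
$$J_{\alpha\beta}^2\le(2G)^4\sum_{c\in U_\alpha,\ c'\in U_\beta}
\Gamma_{cc'}^2.$$
We have $|U_\alpha|\le2^dG$, and each cell lies in at most
$d6^d+\lambda$ of the sets $U_\beta$. Therefore
$\sum_\beta J_{\alpha\beta}^2\le\lambda^{O(1)}/m\le\epsilon_0$.
\end{proof}

\subsection*{The resampling argument}

Fix $f:\ZZ^\cI\to\{0,1\}$, and set
$$\xi=p(\partial f)+N^3e^{-\lambda^2},\qquad
\bar f(X,\tau)=\EE\big(f(\widetilde Z)\mid X,\tau\big).$$
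Since $V$ is onto and $\nu$ is positive, $\bar f(x,\tau)$ is defined
for every possible value $x$ of $X$ and every $\tau\in A\ZZ^\cI$. We
measure its distance from $f$ by
$$\varepsilon(x,w)=\big|f(\Phi(x,w))-\bar f(x,A\Phi(x,w))\big|.$$

\begin{lemma}\label{lem:noise}
We have $\EE\,\varepsilon(X,W)^2\le N^{O(1)}\xi$.
\end{lemma}

\begin{proof}
Given $X$, fixing $\tau$ amounts to fixing the coset $W+\Lambda$. Apply
the second part of Lemma \ref{lem:gauss} to $w\mapsto f(\Phi(X,w))$,
and average over the cosets and over $X$. If $b$ is a basis vector of
$\Lambda$, then $\Phi(X,w+b)-\Phi(X,w)$ lies in $L$ and is a signed sum
of at most $4^d$ substitutes. It is therefore short. If $f$ differs on
these two tables, one of them lies in $\partial f$. So $b$ contributes
at most $2\PP(\widetilde Z\in\partial f)\le2\xi$ to the averaged sum.
\end{proof}

\begin{prop}\label{prop:resample}
Every piece $\alpha$ satisfies
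$\EE\Var(\bar f\mid X_{-\alpha},\tau)\le N^{O(1)}\sqrt\xi$.
\end{prop}

\begin{proof}
Let $(Z'_\alpha,X'_\alpha,W'_\alpha)$ be an independent copy of
$(Z_\alpha,X_\alpha,W_\alpha)$, and let $X'$ be $X$ with $X_\alpha$
replaced by $X'_\alpha$. For each value of $X'_\alpha$, the number
$\bar f(X',\tau)$ depends only on $X_{-\alpha}$ and $\tau$. As
$0\le\bar f\le1$, it is enough to bound
$\EE|\bar f(X,\tau)-\bar f(X',\tau)|$.

Call the two triples \emph{good} if $Z_\alpha=X_\alpha(W_\alpha)$ and
$\|Z_\alpha\|_1\le G$, and likewise for the copy. This fails with
probability at most $2e^{-\lambda^2}$. For now we condition on two good
triples.

Go from $Y_0=Z_\alpha$ to $Y_k=Z'_\alpha$ by changing the cells in a
fixed order, each one monotonically and by one unit at a time. Then
$k\le2G$. To keep the margins fixed, we answer a step $\pm e_c$ with
$\mp\Psi e_c$, which is a sum of at most $2^d$ terms $\pm e_v$ with
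$v\in S$. Along the whole path there are at most $M$ such terms. For
each $v$, divide $2M^2$ of the packs at $v$ other than $\alpha$ into
$M$ \emph{pools} of size $2M$. If the $j$th term is $\pm e_v$, we
realize it by adding $\pm1$ to $W_\beta$, where $\beta$ is chosen
uniformly and independently from the $j$th pool at $v$.

Let $u^i$ be the vector added to $W$ during the first $i$ steps, and
let
$$Z^i=Y_i+\sum_{\beta\ne\alpha}X_\beta(W_\beta+u^i_\beta).$$
Then $Z^0=\widetilde Z$, each $Z^i$ has margins $\tau$, and consecutive
tables differ by a short vector. Also $Z^k=\Phi(X',W')$, where $W'$ is
$W+u^k$ with $W_\alpha$ replaced by $W'_\alpha$. It follows that
\begin{equation}\label{eq:triangle}
|\bar f(X,\tau)-\bar f(X',\tau)|\le
\varepsilon(X,W)+\varepsilon(X',W')+\#\{i:Z^i\in\partial f\}.
\end{equation}

Next we show that the shifts distort the law of $W_{-\alpha}$ very
little. For integer vectors $u$ and $\hat u$, completing the square
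gives
$$\sum_w\frac{\nu(w-u)\,\nu(w-\hat u)}{\nu(w)}
=e^{\<u,\hat u\>/\lambda^2}.$$
If $u$ and $\hat u$ are independent copies of $u^i$, then
$\<u,\hat u\>$ is binomial with at most $M$ trials and success
probability $1/(2M)$. So the density of $W_{-\alpha}+u^i$ with respect
to $\nu$ has second moment at most $(1+1/M)^M<4$. The vector $u^i$ is
independent of $X_{-\alpha}$ and $W_{-\alpha}$. By the Cauchy--Schwarz
inequality, every $g\ge0$ satisfies
\begin{equation}\label{eq:shift}
\EE\,g(X_{-\alpha},W_{-\alpha}+u^i)\le
2\big(\EE\,g(X_{-\alpha},W_{-\alpha})^2\big)^{1/2}.
\end{equation}

We now average (\ref{eq:triangle}) over the good triples. By
(\ref{eq:shift}), Jensen's inequality and Lemma \ref{lem:noise}, the
first two terms contribute at most $N^{O(1)}\sqrt\xi$. For the third
term put
$$\omega(y)=\PP\Big(y+\sum_{\beta\ne\alpha}X_\beta(W_\beta)
\in\partial f\Big),$$
so that $\EE\,\omega(Z_\alpha)\le\xi$. By (\ref{eq:shift}), the
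conditional probability that $Z^i\in\partial f$ is at most
$2\sqrt{\omega(Y_i)}$.

It remains to count the visits of the path $(Y_i)$ to a table $y$. We
do this with no conditioning on the triples. While the cell $c$ is
being changed, the other entries have the same joint law as in
$Z_\alpha$, and they are independent of the two entries at $c$. The
value $y_c$ is visited only if one of these two entries is at least
$y_c$. A Poisson variable $H$ with mean at most one satisfies
$\PP(H\ge j)\le e\,\PP(H=j)$. So the expected number of visits to $y$
is at most $2eN\,\PP(Z_\alpha=y)$. The third term therefore contributes
at most $4eN\,\EE\sqrt{\omega(Z_\alpha)}\le4eN\sqrt\xi$.
\end{proof}

\begin{thm}\label{thm:iso}
Under the assumptions (\ref{eq:standing}), every
$f:\ZZ^\cI\to\{0,1\}$ satisfies
$$\cV(f)\le N^{O(1)}\big(p(\partial f)+e^{-\lambda^2}\big)^{1/2}.$$
\end{thm}

\begin{proof}
We may assume that $\xi\le1$. By the law of total variance,
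$$\EE\Var\big(f(\widetilde Z)\mid\tau\big)
=\EE\,\varepsilon(X,W)^2+\EE\Var(\bar f\mid\tau).$$
The first term is at most $N^{O(1)}\xi$ by Lemma \ref{lem:noise}. The
second is at most $N^{O(1)}\sqrt\xi$ by Lemma \ref{lem:posterior} and
Proposition \ref{prop:resample}. Finally, $\cV(f)$ exceeds the left
side by at most $\PP(Z\ne\widetilde Z)\le\xi$.
\end{proof}

\section{Smaller Counts}

We close by showing that the lower bounds on the expected counts cannot
simply be removed. Throughout this section the model is that of no
$d$-way interaction, and all means are equal to one number $\mu$.

For the format $2\times\cdots\times2\times k$, the minimal primes found
in \cite[Section 5]{HS2} describe zeros in interior layers that cut the
walk into independent parts. Such zeros do occur when $\mu$ is a small
multiple of $\log k$. Hence the logarithm in Theorem \ref{thm:adj} is
necessary.

\begin{prop}
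Fix $d\ge2$, and consider the format $2\times\cdots\times2\times k$ with
$1\le\mu\le2^{-d-2}\log k$. Then $\inf_T\err_\cA(T)\ge1/2-o(1)$ as
$k\to\infty$.
\end{prop}

\begin{proof}
A layer is a subtable with fixed last coordinate. Let $E$ and $O$ be
the layers given by the indicators of the cells with even and with odd
sum of the first $d-1$ coordinates. They have the same line sums. Three
consecutive layers equal $(0,E,0)$ with probability at least
$e^{-3\cdot2^{d-1}\mu}\ge k^{-3/8}$, and the same holds for $(0,O,0)$.
So both patterns occur with probability tending to one.

A zero layer is zero throughout the fiber, and an adjacent minor
changes two consecutive layers. Thus the walk never changes these
copies of $E$ and $O$. Exchanging the two copies preserves the fiber
and $\pi_Z$, and it takes the reachable tables to unreachable ones.
The reachable tables therefore have mass at most $1/2$.
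\end{proof}

The next statement shows that the exponent in Theorem \ref{thm:main}
must satisfy $\delta\le4d/2^d$ when $d\ge5$.

\begin{prop}
Fix $d\ge5$ and $4d/2^d<a<1$. For the format $m\times\cdots\times m$
with $\mu=m^{-a}$, we have $\inf_T\err_\cB(T)\to1$ as $m\to\infty$.
\end{prop}

\begin{proof}
The expected number of minors that can be added to $Z$ is at most
$m^{2d}\mu^{2^{d-1}}$, which tends to zero. So with probability tending
to one the walk never moves, and it suffices to show that
$\EE\,\pi_Z(Z)\to0$. Each fiber contributes at most $\max_zp(z)=e^{-n}$
to this expectation, where $n=m^{d-a}$. There are at most
$(N+1)^{dm^{d-1}}=e^{o(n)}$ fibers with total count at most $N$. By
Markov's inequality, the other fibers have probability at most $\mu$.
\end{proof}

This obstruction does not arise for three-way tables with growing line
sums, and there the true range of Theorem \ref{thm:main} may be much
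larger. Our proof also says nothing about an individual fiber chosen in
advance. In particular it does not bound the mixing time of the
Jacobson--Matthews walk on Latin squares \cite{JM}.

\begin{question}
For $m\times m\times m$ tables, does the conclusion of Theorem
\ref{thm:main} hold for $\mu=m^{-a}$ with every $a<1$? Does it hold,
from a typical starting table, on every fiber whose fitted values lie
between $m^{-\delta}$ and $m^{\delta}$?
\end{question}

\end{document}
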